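\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}\newcommand{\Prob}{\mathbb{P}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\RZ}{\mathbf{Z}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}\newcommand{\cY}{\mathcal Y}
\newcommand{\ur}{{\underline r}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
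\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weak existence for rough SDEs by discrete approximation]{Systems of rough stochastic
differential equations:\\ a short proof of weak existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Huber's weak existence theorem for rough stochastic differential equations
with continuous It\^o coefficients of linear growth and an unbounded rough vector field. The
equation is replaced by its explicit Euler--Davie scheme. One induction on the number of time steps
bounds the scheme and its remainder, and in the weak limit the remainder bounds become the
definition of a solution. No truncation, rough integral, rough It\^o formula or Lyapunov function is
used.

All conclusions of the theorem are recovered, under somewhat weaker hypotheses: both curvature
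cases, the explicit moment bound, and the solvability of the rough martingale problem. A short proof
of the accompanying Yamada--Watanabe theorem is included.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider the equation
\begin{equation}\label{eq:rsde}
\mathrm dX_t=b_t(X_t)\dd t+\sigma_t(X_t)\dd B_t+(f,f')_t(X_t)\dd\RZ_t,\qquad X_0\sim\nu,
\end{equation}
driven by a Brownian motion $B$ and a deterministic rough path $\RZ=(Z,\ZZ)$ of H\"older regularity
$\gamma\in(\frac13,\frac12)$. Friz, Hocquet and L\^e \cite{FHL} gave it a meaning, and constructed
weak solutions for bounded coefficients. Huber \cite[Thm.~4.9]{Hub26} constructed them for
coefficients of linear growth, assuming that the second derivative of $f$ decays at infinity. The
purpose of this paper is to prove Huber's theorem by elementary means.

\subsection*{Where the difficulty lies, and how it is met}

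A process solves \eqref{eq:rsde} when the remainder $J_{s,t}$ of its Davie expansion is
$o(|t-s|^{1/2})$ in $L_m$ and has conditional mean $o(|t-s|)$ in $L_m$. To construct one by
compactness we need estimates that are linear in an $L_p$-norm of the state. The obstacle is the
Taylor remainder of $f$, which is quadratic in the increment of $X$.

The proof in \cite{Hub26} mollifies and truncates the coefficients and solves the resulting
equations by the theory of \cite{FHL}. It then applies stochastic sewing twice, to the equation and
to a Lyapunov function of the solution, and closes a coupled system of inequalities. The Lyapunov
function requires an extension of the rough It\^o formula. The limit requires a stability theorem
for rough stochastic integrals. Three choices let us do without this machinery.

\begin{itemize}[leftmargin=1.6em]
\item \emph{The approximation is an explicit scheme.} It exists for any coefficients, and its
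remainder vanishes over a single step. We can therefore argue by induction on the number of steps,
and nothing has to be known finite in advance.
\item \emph{The estimate is made relative to the left endpoint.} It shows that $\|1+|X_t|\|_p$ at
most doubles over an interval of fixed length. This already is the moment bound.
\item \emph{The remainder itself is passed to the limit.} It is an explicit expression in $(X,B)$,
and its only discontinuous term is an It\^o integral.
\end{itemize}

\subsection*{Results}

\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item Weak existence (Theorem~\ref{thm:weakex}). This contains \cite[Thm.~4.9]{Hub26}, including the
dependence of its constant on the data; see Remark~\ref{rem:compare}. The two curvature cases of
that theorem are instances of one block-diagonal hypothesis and are proved together. The statement
about the martingale problem comes from one application of the classical It\^o formula
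(Proposition~\ref{prop:MP}).
\item Yamada--Watanabe (Theorem~\ref{thm:YW}). This is \cite[Thm.~5.9]{Hub26}, the second result of
that paper. Here the idea of the proof is unchanged and only the execution is shorter.
\end{enumerate}
Apart from textbook stochastic calculus and weak convergence, everything we use is proved below.

\subsection*{Relation to the literature}

Bounding a rough Euler scheme by induction on the number of steps is the method of Davie
\cite{Dav08}. Lejay \cite{Lej12} used that scheme for unbounded vector fields, with a global
condition on $Df\,f$. The hybrid scheme \eqref{eq:scheme} is written down in the introduction of
\cite{FHL}, where its analysis is left to later work. Lemma~\ref{lem:sew} is the dyadic argument
behind L\^e's stochastic sewing lemma \cite{Le20}, stopped at the mesh of a grid. The passage to the
limit in the It\^o integral goes back to Skorokhod \cite{Sko65}. For linear or affine rough fields,
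strong solutions are studied in \cite{HZ25,DFP26}.

\begin{remark}[What is taken from \cite{Hub26}]
The solution concepts and the curvature hypotheses are those of \cite{Hub26}. So are the following
ideas: to bound the Taylor remainder both linearly and by a weighted square; to estimate separately
the part of the diffusion coefficient caused by the displacement from the left endpoint; to pass
conditional bounds to the limit by duality; and to use immersion in (B). The possibility of
improving the exponent $p/3$ in the martingale problem is indicated in \cite[Rem.~3.14]{Hub26}. No
result of \cite{Hub26} or \cite{FHL} enters our proofs.
\end{remark}

\subsection*{Organisation}

\S\ref{sec:setting} contains the definitions and the sewing estimate. \S\ref{sec:MP} compares
solutions with the martingale problem. Result (A) is proved in \S\ref{sec:weakex}, whose core is
Lemma~\ref{lem:apriori}, and result (B) in \S\ref{sec:YW}.

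\section{Setting}\label{sec:setting}

\subsection{Notation and conventions}

Vectors, matrices and tensors carry the Euclidean norm $|\cdot|$, and $w(x):=1+|x|$. We write
$\|\cdot\|_q$ for the norm of $L_q(\Prob)$ and $\E_s$ for $\E[\,\cdot\mid\cF_s]$. For one- and
two-parameter families, $\delta Y_{s,t}:=Y_t-Y_s$ and $\delta J_{s,u,t}:=J_{s,t}-J_{s,u}-J_{u,t}$.
Adding null sets to a filtration affects none of our statements.

The driver $\RZ$ is a rough path over $\R^e$ on $[0,T]$. That is,
$\delta\ZZ_{s,u,t}=\delta Z_{s,u}\otimes\delta Z_{u,t}$ (Chen's relation), and the sum of H\"older
seminorms $\|\RZ\|_\gamma:=\|Z\|_\gamma+\|\ZZ\|_{2\gamma}$ is finite. We measure time intervals by
\[
\rho_{s,t}:=\Lambda\,(t-s),\qquad\Lambda:=1+\|\RZ\|_\gamma^{1/\gamma}.
\]
This removes the driver from the constants, because
\begin{equation}\label{eq:rho}
t-s\le\rho_{s,t},\qquad|\delta Z_{s,t}|\le\rho_{s,t}^{\gamma},\qquad|\ZZ_{s,t}|\le\rho_{s,t}^{2\gamma}.
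\end{equation}

Two standard estimates will be needed; see \cite{RY99}. The Burkholder--Davis--Gundy and Minkowski
inequalities give, for $q\ge2$ and progressive $H$,
\begin{equation}\label{eq:BDG}
\Big\|\int_s^tH_r\dd B_r\Big\|_q^2\le C_q\int_s^t\|H_r\|_q^2\dd r .
\end{equation}
By Kolmogorov's criterion, a continuous process with $\|\delta Y_{s,t}\|_p\le c\,(t-s)^\gamma$ and
$\gamma p>1$ satisfies $\|\sup_{t\le T}|\delta Y_{0,t}|\|_p\le C_{\gamma,p}\,c\,T^\gamma$. A family
of such processes with the same $c$ and the same initial law is tight.

\subsection{The equation}

The coefficients $b,\sigma,f,f'$ are defined on $[0,T]\times\R^n$ and take values in $\R^n$,
$\R^{n\times d}$, $\R^{n\times e}$ and $\R^{n\times e\times e}$, with $f_t\in C^1$. Put
\[
G_t^{\kappa\lambda}:=Df_t^\lambda f_t^\kappa+f_t'^{\kappa\lambda},\qquad
\Xi_{s,t}(x):=\sum_\kappa f_s^\kappa(x)\,\delta Z^\kappa_{s,t}
+\sum_{\kappa,\lambda}G_s^{\kappa\lambda}(x)\,\ZZ^{\kappa\lambda}_{s,t}.
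\]
We abbreviate the two sums by $f_s\,\delta Z_{s,t}$ and $G_s\ZZ_{s,t}$. In $f'\delta Z$ and
$G\,\delta Z$ the index $\kappa$ is contracted. Throughout, $b,\sigma,f,G$ are continuous in
$(t,x)$, and $S\subseteq\R^n$ is a closed state space.

\begin{definition}[Solution; {\cite[Def.~2.2]{Hub26}}]\label{def:sol}
Let $B$ be an $(\cF_t)$-Brownian motion in $\R^d$ with $B_0=0$, let $X$ be continuous, adapted and
$S$-valued, and set
\begin{equation}\label{eq:J}
J_{s,t}:=\delta X_{s,t}-\int_s^tb_r(X_r)\dd r-\int_s^t\sigma_r(X_r)\dd B_r-\Xi_{s,t}(X_s).
\end{equation}
For $m\ge2$, $X$ is an \emph{$L_m$-conditional solution} of \eqref{eq:rsde} if every $J_{s,t}$ lies
in $L_m$ and, uniformly in $s\le t$,
\begin{equation}\label{eq:moduli}
\|\E_sJ_{s,t}\|_m=o(t-s),\qquad\|J_{s,t}\|_m=o\big((t-s)^{1/2}\big).
\end{equation}
It is an \emph{$L_m$-integrable solution} if also $\sup_{t\le T}|X_t|\in L_m$.
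\end{definition}

\subsection{Sewing on a grid}

\begin{lemma}[Discrete stochastic sewing]\label{lem:sew}
Let $p\ge2$, and divide $[s,t]$ into $L$ cells of length $\eta$. For grid points $u\le v$ let
$J_{u,v}\in L_p(\cF_v;\R^n)$, with $J_{u,v}=0$ if $v-u\le\eta$. Suppose that $\theta_1>1$,
$\theta_2>\frac12$, and that for all grid points $u\le v\le z$
\[
\|\E_u\delta J_{u,v,z}\|_p\le c\,\rho_{u,z}^{\theta_1},\qquad
\|\delta J_{u,v,z}\|_p\le c\,\rho_{u,z}^{\theta_2}.
\]
Then, with $C=C(p,n,\theta_1,\theta_2)$,
\[
\|\E_sJ_{s,t}\|_p\le Cc\,\rho_{s,t}^{\theta_1},\qquad
\|J_{s,t}\|_p\le Cc\,\big(\rho_{s,t}^{\theta_1}+\rho_{s,t}^{\theta_2}\big).
\]
\end{lemma}

\begin{proof}
The points $u^j_i:=s+\lfloor i2^{-j}L\rfloor\eta$, $0\le i\le2^j$, form nested partitions. An
interval of the $j$-th partition has at most $\lceil2^{-j}L\rceil$ cells. This number is $1$ if
$2^j\ge L$, and at most $2^{1-j}L$ otherwise. Telescoping over $j$ gives
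\[
J_{s,t}=\sum_{j:\,2^j<L}\ \sum_{i<2^j}\Delta^j_i,\qquad
\Delta^j_i:=\delta J_{u^j_i,\,u^{j+1}_{2i+1},\,u^j_{i+1}}.
\]
For fixed $j$ the variables $\Delta^j_i-\E_{u^j_i}\Delta^j_i$ are martingale differences. By the
hypotheses and the inequalities of Burkholder and Minkowski,
\[
\sum_i\big\|\E_{u^j_i}\Delta^j_i\big\|_p\le c\,2^j\big(2^{1-j}\rho_{s,t}\big)^{\theta_1},\qquad
\Big\|\sum_i\big(\Delta^j_i-\E_{u^j_i}\Delta^j_i\big)\Big\|_p
\le Cc\,2^{j/2}\big(2^{1-j}\rho_{s,t}\big)^{\theta_2}.
\]
Both bounds are summable in $j$, and $\E_s$ annihilates the martingale differences.
\end{proof}

\section{Weak solutions and the rough martingale problem}\label{sec:MP}

\subsection{The rough martingale problem}

For $\varphi\in C^3_b(\R^n)$ let $\tnorm\varphi:=\sum_{k=1}^3\|D^k\varphi\|_\infty$ and
$\mathcal L_t\varphi:=b_t\cdot\nabla\varphi+\frac12\sigma_t\sigma_t^\top\!:\!D^2\varphi$. With the
bracket $[\RZ]^{\kappa\lambda}:=\delta Z^\kappa\delta Z^\lambda-\ZZ^{\kappa\lambda}-\ZZ^{\lambda\kappa}$,
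the germ of $\varphi$ used in \cite{Hub26} is the function
\[
\mathfrak G^\varphi_{s,t}:=\sum_\kappa(f_s^\kappa\cdot\nabla\varphi)\,\delta Z^\kappa_{s,t}
+\sum_{\kappa,\lambda}\Big(\big(f_s^\kappa\cdot\nabla(f_s^\lambda\cdot\nabla\varphi)
+f_s'^{\kappa\lambda}\cdot\nabla\varphi\big)\ZZ^{\kappa\lambda}_{s,t}
+\tfrac12D^2\varphi(f_s^\kappa,f_s^\lambda)\,[\RZ]^{\kappa\lambda}_{s,t}\Big).
\]
By the product rule, the coefficient of $\ZZ^{\kappa\lambda}_{s,t}$ is
$G_s^{\kappa\lambda}\cdot\nabla\varphi+D^2\varphi(f_s^\kappa,f_s^\lambda)$. Since $D^2\varphi$ is
symmetric, it follows that
\begin{equation}\label{eq:germ}
\mathfrak G^\varphi_{s,t}=\nabla\varphi\cdot\Xi_{s,t}
+\tfrac12D^2\varphi\big(f_s\,\delta Z_{s,t},f_s\,\delta Z_{s,t}\big).
\end{equation}
We set
\[
D^\varphi_{s,t}:=\varphi(X_t)-\varphi(X_s)-\int_s^t\mathcal L_r\varphi(X_r)\dd r
-\int_s^t\nabla\varphi(X_r)\cdot\sigma_r(X_r)\dd B_r-\mathfrak G^\varphi_{s,t}(X_s).
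\]
Let $\mathcal C:=C([0,T];S\times\R^d)$, with coordinate process $(X,B)$ and filtration
$\cG_t:=\sigma(X_r,B_r:r\le t)$.

\begin{definition}[{\cite[Def.~3.5]{Hub26}}]\label{def:MP}
A law on $\mathcal C$ solves the \emph{rough martingale problem} with initial law $\nu$ at exponent
$m\ge2$ if $X_0\sim\nu$, $B$ is a $(\cG_t)$-Brownian motion started at $0$,
$\sup_{t\le T}|X_t|\in L_m$, and
\[
\big\|\E[D^\varphi_{s,t}\mid\cG_s]\big\|_m\le\omega(t-s),\qquad\|D^\varphi_{s,t}\|_m\le\omega'(t-s)
\qquad\text{for all }s\le t,\ \tnorm\varphi\le1,
\]
for some non-decreasing $\omega,\omega':[0,T]\to[0,\infty)$ with $\omega(h)=o(h)$ and
$\omega'(h)=o(h^{1/2})$.
\end{definition}

As $D^\varphi$ is linear in $\varphi$, the unit ball can be replaced by any other ball.

\begin{lemma}[Passing to the law]\label{lem:law}
On any stochastic basis, let $X$ be continuous, adapted and $S$-valued, and let $B$ be a Brownian
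motion. Then $J_{s,t}$ and $D^\varphi_{s,t}$ are almost surely Borel functions of $(X,B)$, and these
functions can be chosen to depend only on $\Law(X,B)$. A bound on the $L_m$-norm of either variable,
or of its conditional mean at time $s$, remains true on $\mathcal C$ under $\Law(X,B)$.
\end{lemma}

\begin{proof}
The It\^o integrals have continuous adapted integrands, so they are limits in probability of
left-point Riemann sums, whatever the filtration. An almost surely convergent subsequence can be
selected from the law alone. This proves the first claim. For the second, $B$ remains Brownian in
the smaller filtration generated by $(X,B)$, and further conditioning does not increase $L_m$-norms.
\end{proof}

\subsection{Comparison of the two notions}

\begin{proposition}\label{prop:MP}
\leavevmode
\begin{enumerate}[label=\normalfont(\roman*),leftmargin=2.4em]
\item\label{mp1} Suppose that $|b|+|\sigma|+|f|+|G|\le Cw$. If $X$ is an $L_q$-integrable solution,
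then $\Law(X,B)$ solves the rough martingale problem at every exponent $m\in[2,\gamma q)$. This
includes every $m\in[2,q/3]$.
\item\label{mp2} Under a solution of the rough martingale problem at exponent $m$, the coordinate
process is an $L_m$-integrable solution.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{mp1} Choose $\alpha\in(0,1]$ with $1/\gamma<2+\alpha\le q/m$. Let $\tnorm\varphi\le1$,
$\tau:=t-s$ and $W:=\sup_rw(X_r)\in L_q$. All constants and $o$-terms below are independent of
$s,t,\varphi$. Linear growth and \eqref{eq:BDG} bound $\|J_{s,t}\|_q$ uniformly over all pairs, so
\eqref{eq:moduli} gives $\|J_{s,t}\|_q\le C\tau^{1/2}$ at all pairs.

We perform the whole rough step first and let the It\^o part run afterwards:
\[
y:=X_s+\Xi_{s,t}(X_s),\qquad
Y_r:=y+\int_s^rb_u(X_u)\dd u+\int_s^r\sigma_u(X_u)\dd B_u\qquad(s\le r\le t).
\]
Since $\RZ$ is deterministic, $y$ is $\cF_s$-measurable and $Y$ is an It\^o process. We have
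$X_r-Y_r=\Xi_{s,r}(X_s)-\Xi_{s,t}(X_s)+J_{s,r}$, and therefore
\[
X_t=Y_t+J_{s,t},\qquad\|X_r-Y_r\|_q\le C\tau^\gamma,\qquad\|Y_t-y\|_q\le C\tau^{1/2}.
\]
It\^o's formula for $\varphi(Y)$ gives
$D^\varphi_{s,t}=\nabla\varphi(y)\cdot J_{s,t}+U+E_1+E_2+E_3$, where, with $b$ and $\sigma$
evaluated at $(r,X_r)$,
\begin{align*}
U&:=\int_s^t\big(\nabla\varphi(Y_r)-\nabla\varphi(X_r)\big)\cdot\sigma\dd B_r,\\
E_1&:=\varphi(Y_t+J_{s,t})-\varphi(Y_t)-\nabla\varphi(y)\cdot J_{s,t},\\
E_2&:=\int_s^t\Big(\big(\nabla\varphi(Y_r)-\nabla\varphi(X_r)\big)\cdot b
+\tfrac12\big(D^2\varphi(Y_r)-D^2\varphi(X_r)\big)\!:\!\sigma\sigma^\top\Big)\dd r,\\
E_3&:=\varphi(y)-\varphi(X_s)-\mathfrak G^\varphi_{s,t}(X_s).
\end{align*}
The functions $\nabla\varphi$ and $D^2\varphi$ are bounded and Lipschitz, hence $\alpha$-H\"older.
Taylor's formula, combined with \eqref{eq:germ} in the case of $E_3$, yields
\begin{gather*}
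|E_1|\le C|J_{s,t}|\big(|J_{s,t}|+|Y_t-y|\big),\qquad
|E_2|\le CW^2\int_s^t|X_r-Y_r|^\alpha\dd r,\\
|E_3|\le C|\Xi_{s,t}(X_s)|^{2+\alpha}+CW^2\tau^{3\gamma}\le CW^{2+\alpha}\tau^{(2+\alpha)\gamma}.
\end{gather*}
Since $(2+\alpha)m\le q$, H\"older's inequality shows that their $L_m$-norms are $o(\tau)$,
$O(\tau^{1+\alpha\gamma})$ and $O(\tau^{(2+\alpha)\gamma})$. All three are $o(\tau)$. Further,
$\E_sU=0$, and $\|U\|_m\le C\tau^{1/2+\gamma}$ by \eqref{eq:BDG}. As $\nabla\varphi(y)$ is bounded
and $\cF_s$-measurable, \eqref{eq:moduli} now gives
\[
\|\E_sD^\varphi_{s,t}\|_m=o(\tau),\qquad\|D^\varphi_{s,t}\|_m=o(\tau^{1/2}).
\]
The same estimates bound both quantities over all pairs. Their suprema over $\tau\le h$ and over
$\varphi$ can thus serve as $\omega(h)$ and $\omega'(h)$, and Lemma~\ref{lem:law} applies.

\ref{mp2} Take $\chi\in C^3_b(\R)$ with $\chi(u)=u$ on $[-1,1]$, and let
$\varphi_R(x):=R\chi(x_i/R)$ for $R\in\N$. Then $\tnorm{\varphi_R}$ is bounded in $R$. On the event
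$\{\sup_r|X_r|<R\}$, the variable $D^{\varphi_R}_{s,t}$ equals the $i$-th component $J^i_{s,t}$.
So $D^{\varphi_R}_{s,t}\to J^i_{s,t}$ almost surely, and also in $L_1$, because the sequence is
bounded in $L_m$. The conditional means then converge in $L_1$ as well. Fatou's lemma transfers both
bounds of Definition~\ref{def:MP} to $J^i_{s,t}$, up to a constant factor.
\end{proof}

\section{Weak existence}\label{sec:weakex}

\subsection{Hypotheses}

Let $S=\R^n$, and fix a partition of $\{1,\dots,n\}$ into blocks $I$. A subscript $I$ selects the
components of a vector, or the rows of a matrix, that belong to $I$. Put $w_I(x):=1+|x_I|$. The
following are assumed for some constant $K$, at all times and all points.

\begin{assumption}[It\^o data]\label{ass:ito}
The maps $b$ and $\sigma$ are continuous, and
\begin{equation}\label{eq:ito}
|b_t|+|\sigma_t|\le Kw,\qquad|\sigma_{t,I}|^2\le Kw_Iw\quad\text{for every block }I.
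\end{equation}
\end{assumption}

\begin{assumption}[Rough field]\label{ass:rough}
We have $f_t\in C^2$ and $f'_t\in C^1$, each $f_{t,I}(x)$ depends only on $x_I$, and
\begin{equation}\label{eq:space}
|f_t|+|f'_t|\le Kw,\qquad|Df_t|+|Df'_t|\le K,\qquad w_I\,|D^2f_{t,I}|\le K.
\end{equation}
For $0\le t-s\le1$,
\begin{equation}\label{eq:time}
\begin{gathered}
|f_t-f_s-f'_s\,\delta Z_{s,t}|\le Kw\,(t-s)^{2/3},\qquad|f'_t-f'_s|\le Kw\,(t-s)^{1/3},\\
|Df_t-Df_s|\le K\big(|\delta Z_{s,t}|+(t-s)^{1/3}\big).
\end{gathered}
\end{equation}
\end{assumption}

\begin{remark}[Comparison with {\cite[Assumptions~4.1, 4.2]{Hub26}}]\label{rem:compare}
The norm-curvature case of \cite{Hub26} is the case of a single block. There the second bound in
\eqref{eq:ito} follows from the first. The diagonal case is that of $n$ singleton blocks, and there
the second bound in \eqref{eq:ito} is the coordinatewise diffusion bound of \cite{Hub26}.

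The first two bounds of \eqref{eq:time} are assumed in \cite{Hub26} with the larger exponents
$\beta+\beta'>\frac23$ and $\beta'>\frac13$. The third follows from the boundedness of $Df'$ and the
hypothesis $|Df_t-Df_s-Df'_s\,\delta Z_{s,t}|\le C^{(1)}_\RZ(t-s)^{\beta+\beta'}$ made there. So the
hypotheses of \cite[Thm.~4.9]{Hub26} imply ours. In the notation of that paper, $K$ depends only on
$C_{\rm gr}$, $C_{\rm cur}$ or $C_{\rm nrm}$, $\|Df\|_\infty$, $\|Df'\|_\infty$, $C_\RZ$,
$C^{(1)}_\RZ$, $n$ and $e$.

We do not need $D^3f$, $D^2f'$, the diagonality of $f'$, or the Lipschitz continuity of $[\RZ]$. The
condition $p>6$ becomes $p>1/\gamma$, and the term $\|[\RZ]\|_1^{1/\gamma}$ disappears from the
exponent of the moment bound.
\end{remark}

\subsection{The theorem}

\begin{theorem}[Weak existence at linear growth]\label{thm:weakex}
Let Assumptions~\ref{ass:ito} and \ref{ass:rough} hold, let $p>1/\gamma$, and let $\nu$ have a finite
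$p$-th moment. On some stochastic basis there are a Brownian motion $B$ and a process $X$ with
$X_0\sim\nu$ that is an $L_m$-conditional solution of \eqref{eq:rsde} for every $m\in[2,p]$. It
satisfies
\begin{equation}\label{eq:moment}
\E\Big[\sup_{t\le T}(1+|X_t|)^p\Big]
\le\exp\Big\{C\Big(1+\big(1+\|\RZ\|_\gamma^{1/\gamma}\big)T\Big)\Big\}
\Big(1+\int|x|^p\,\nu(\mathrm dx)\Big)
\end{equation}
with $C=C(K,\gamma,p,n,e)$. The law of $(X,B)$ solves the rough martingale problem at every exponent
$m\in[2,\gamma p)$, and in particular at every $m\in[2,p/3]$.
\end{theorem}

\subsection{Proof}

From here to the end of the section, $\lesssim$ hides a constant that depends only on
$K,\gamma,p,n,e$. Let
\[
\cT_s(x,h):=f_s(x+h)-f_s(x)-Df_s(x)h .
\]
The curvature bound enters only through the following lemma.

\begin{lemma}[The coefficients]\label{lem:coeff}
We have $|f_{s,I}|\le Kw_I$ and $|G_s|\lesssim w$. For all $x,y,h,k\in\R^n$ and $\rho_{s,t}\le1$,
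\begin{align}
|G_t(y)-G_s(x)|&\lesssim|y-x|+w(x)\rho_{s,t}^{1/3},\label{eq:G}\\
|\cT_s(x,h+k)|&\lesssim\sum_I\frac{|h_I|^2}{w_I(x)}+|k|.\label{eq:taylor}
\end{align}
The maps $f$ and $G$ are continuous in $(t,x)$.
\end{lemma}

\begin{proof}
The growth bounds follow from \eqref{eq:space}; for the first, set all coordinates outside $I$ to
zero. The derivative of $Df_I^\lambda f^\kappa$ is
$Df_I^\lambda Df^\kappa+D^2f_I^\lambda(f_I^\kappa,\cdot)$, which is therefore bounded. So $G_t$ is
Lipschitz, uniformly in $t$. By \eqref{eq:time} and \eqref{eq:rho},
$|f_t-f_s|\lesssim w\rho_{s,t}^{1/3}$, and the same bound holds for each summand of
\[
G_t-G_s=(Df_t-Df_s)f_t+Df_s(f_t-f_s)+(f'_t-f'_s).
\]
This proves \eqref{eq:G} and the continuity.

Next, $|Df_{s,I}(x+h)-Df_{s,I}(x)|\le4K|h_I|/w_I(x)$. Indeed, if $|h_I|\le\frac12w_I(x)$, then
$w_I\ge\frac12w_I(x)$ on the segment from $x$ to $x+h$, and the curvature bound applies. Otherwise
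we use $|Df|\le K$. Integrating along the segment gives \eqref{eq:taylor} for $k=0$. The general
case follows because $\cT_s(x,\cdot)$ is $2K$-Lipschitz.
\end{proof}

\subsubsection*{Step 1: the scheme}

Let $X_0\sim\nu$ be independent of $B$, and let $\cF_t:=\sigma(X_0,B_r:r\le t)$. Divide $[0,T]$ into
$N$ equal cells. For consecutive grid points $u<v$ define
\begin{equation}\label{eq:scheme}
X_v:=X_u+b_u(X_u)(v-u)+\sigma_u(X_u)\,\delta B_{u,v}+\Xi_{u,v}(X_u),
\end{equation}
and interpolate linearly in between. We suppress the index $N$ until Step~3. At a grid point $u$,
the variable $X_u$ is $\cF_u$-measurable and $\cN_u:=\|w(X_u)\|_p$ is finite, by linear growth. Let
$\ur$ be the last grid point not exceeding $r$, and put
\[
A_t:=\int_0^tb_\ur(X_\ur)\dd r,\qquad M_t:=\int_0^t\sigma_\ur(X_\ur)\dd B_r .
\]
The remainder of the scheme between grid points is
\begin{equation}\label{eq:JN}
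J_{s,t}:=\delta X_{s,t}-\delta A_{s,t}-\delta M_{s,t}-\Xi_{s,t}(X_s).
\end{equation}
It vanishes when $s$ and $t$ are equal or consecutive. By Chen's relation,
\begin{equation}\label{eq:defect}
\begin{gathered}
\delta J_{u,v,z}=R_{u,v}\,\delta Z_{v,z}+\big(G_v(X_v)-G_u(X_u)\big)\ZZ_{v,z},\\
R_{u,v}:=f_v(X_v)-f_u(X_u)-G_u(X_u)\,\delta Z_{u,v}.
\end{gathered}
\end{equation}

\subsubsection*{Step 2: the estimate, uniform in the mesh}

\begin{lemma}\label{lem:apriori}
There is $\varepsilon=\varepsilon(K,\gamma,p,n,e)\in(0,1]$ such that, for every $N$ and all grid
points $s\le t$ with $\rho:=\rho_{s,t}\le\varepsilon$,
\begin{equation}\label{eq:strong}
\|\delta X_{s,t}\|_p\lesssim\cN_s\rho^\gamma,\qquad
\|J_{s,t}\|_p\lesssim\cN_s\rho^{\frac12+\gamma},\qquad
\|\E_sJ_{s,t}\|_p\lesssim\cN_s\rho^{\frac23+\gamma},
\end{equation}
and
\begin{equation}\label{eq:weak}
\|\delta X_{s,t}\|_p\le\cN_s\rho^{1/3},\qquad\|J_{s,t}\|_p\le\cN_s\rho^{2/3}.
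\end{equation}
In particular $\cN_t\le2\cN_s$.
\end{lemma}

\begin{proof}
We use induction on the number of cells in $[s,t]$, the case $s=t$ being trivial. Assuming only
\eqref{eq:weak} for all pairs with fewer cells, we prove \eqref{eq:strong} for $(s,t)$, with a
constant $C_*=C_*(K,\gamma,p,n,e)$ that does not depend on $\varepsilon\le1$. If $\varepsilon$ is
chosen so that $C_*\varepsilon^{\gamma-1/3}\le1$, then \eqref{eq:weak} follows for $(s,t)$, and the
induction closes.

Write $\cN:=\cN_s$. By the induction hypothesis, $\cN_u\le2\cN$ at all grid points $u\in[s,t)$.
Hence \eqref{eq:ito} and \eqref{eq:BDG} give, for grid points $u\le v$ in $[s,t]$,
\begin{equation}\label{eq:AM}
\|\delta A_{u,v}\|_p\lesssim\cN\rho_{u,v},\qquad\|\delta M_{u,v}\|_p\lesssim\cN\rho_{u,v}^{1/2}.
\end{equation}

\emph{(a) Expansion of $R$.} Fix grid points $s\le u\le v<t$. Write $x:=X_u$ and
$\tau:=\rho_{u,v}$, and omit the subscript $u,v$ from increments. By \eqref{eq:JN}, \eqref{eq:AM}
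and \eqref{eq:weak},
\[
\delta X=f_u(x)\,\delta Z+\delta M+E,\qquad
E:=\delta A+G_u(x)\ZZ+J,\qquad\|E\|_p\lesssim\cN\tau^{2/3}.
\]
Inserting this and $G=Df\,f+f'$ into the definition of $R$, we find
\begin{equation}\label{eq:R}
R_{u,v}=Df_u(x)\,\delta M+\cT_u(x,\delta X)+E',
\end{equation}
where
\[
E':=(f_v-f_u-f'_u\,\delta Z)(X_v)+\big(f'_u(X_v)-f'_u(x)\big)\delta Z+Df_u(x)E .
\]
By \eqref{eq:space}, \eqref{eq:time} and \eqref{eq:weak}, $\|E'\|_p\lesssim\cN\tau^{2/3}$. The first
term of \eqref{eq:R} has conditional mean zero and $L_p$-norm $\lesssim\cN\tau^{1/2}$.

\emph{(b) The Taylor term.} Since $|f_{u,I}|\le Kw_I$, we have
\begin{equation}\label{eq:fZ}
\frac{|f_{u,I}(x)\,\delta Z|^2}{w_I(x)}\lesssim w(x)\,\tau^{2/3}.
\end{equation}
So \eqref{eq:taylor} with $h=f_u(x)\,\delta Z$ and $k=\delta M+E$ gives
$\|\cT_u(x,\delta X)\|_p\lesssim\cN\tau^{1/2}$.

For the conditional mean we move part of the martingale from $k$ into $h$. Split
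$\delta M=M'+M''$, where
\[
M'_I:=\int_u^v\one_{\{|X_\ur-x|\le w_I(x)\}}\,\sigma_{\ur,I}(X_\ur)\dd B_r .
\]
The weights $w_I\le w$ are $1$-Lipschitz, so \eqref{eq:ito} implies
\[
|\sigma_{\ur,I}(X_\ur)|^2\le
\begin{cases}
4K\,w_I(x)\,w(x)&\text{if }|X_\ur-x|\le w_I(x),\\
2K\,|X_\ur-x|\,w(X_\ur)&\text{otherwise.}
\end{cases}
\]
Apply the conditional It\^o isometry to $M'$. Apply \eqref{eq:BDG}, the Cauchy--Schwarz inequality
and \eqref{eq:weak} to $M''$. The results are
\[
\frac{\E_u|M'_I|^2}{w_I(x)}\le4K\,w(x)\,\tau,\qquad
\|M''\|_p^2\lesssim\int_u^v\|X_\ur-x\|_p\,\|w(X_\ur)\|_p\dd r\lesssim\cN^2\tau^{4/3}.
\]
Now use \eqref{eq:taylor} with $h=f_u(x)\,\delta Z+M'$ and $k=M''+E$. Together with \eqref{eq:fZ} it
gives
\[
\E_u|\cT_u(x,\delta X)|\lesssim w(x)\,\tau^{2/3}+\E_u|M''+E| ,
\]
and the right-hand side has $L_p$-norm $\lesssim\cN\tau^{2/3}$.

\emph{(c) Sewing.} By (a), (b) and \eqref{eq:G},
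\[
\|R_{u,v}\|_p\lesssim\cN\tau^{1/2},\qquad\|\E_uR_{u,v}\|_p\lesssim\cN\tau^{2/3},\qquad
\|G_v(X_v)-G_u(X_u)\|_p\lesssim\cN\tau^{1/3}.
\]
The driver is deterministic and $\frac13+2\gamma>\frac23+\gamma$. So \eqref{eq:defect} yields, for
grid points $s\le u\le v\le z\le t$,
\[
\|\delta J_{u,v,z}\|_p\lesssim\cN\rho_{u,z}^{\frac12+\gamma},\qquad
\|\E_u\delta J_{u,v,z}\|_p\lesssim\cN\rho_{u,z}^{\frac23+\gamma}.
\]
The case $v=t$, excluded in (a), is trivial, since then $z=v$ and the defect is zero. As
$\frac23+\gamma>1$, Lemma~\ref{lem:sew} gives the last two bounds of \eqref{eq:strong}. The first
then follows from \eqref{eq:JN}, \eqref{eq:AM} and the linear growth of $f$ and $G$.
\end{proof}

\subsubsection*{Step 3: tightness and the limit}

We now write $X^N,M^N,J^N$ for the objects of Step~1, and take $N$ so large that
$\Lambda T/N\le\varepsilon/2$.

\emph{(a) Moments and tightness.} Every grid point can be reached from $0$ in at most
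$1+2\Lambda T/\varepsilon$ moves between grid points, each with $\rho\le\varepsilon$. Therefore
\[
\cN_t\le\cN^*:=2^{1+2\Lambda T/\varepsilon}\,\cN_0
\]
at all grid points, where $\cN_0=\|w\|_{L_p(\nu)}$. It follows that
$\|\delta X^N_{s,t}\|_p\lesssim\cN^*\rho_{s,t}^\gamma$ for all $s\le t$. For grid pairs this is
\eqref{eq:strong} if $\rho_{s,t}\le\varepsilon$ and is trivial otherwise, and linear interpolation
costs at most a factor $3$. By Kolmogorov's criterion the laws of $(X^N,B)$ are tight, and
\[
\Big\|\sup_{t\le T}w(X^N_t)\Big\|_p\lesssim\cN^*\big(1+(\Lambda T)^\gamma\big).
\]
This is \eqref{eq:moment} for $X^N$.

\emph{(b) The limit process.} By the theorems of Prokhorov and Skorokhod, after passing to a
subsequence and changing the probability space, copies $(X^N,B^N)$ converge uniformly and almost
surely to a pair $(X,B)$. Each $X^N$ is still given by \eqref{eq:scheme} in terms of $X^N_0$ and
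$B^N$, so Step~2 holds for $\cF^N_t:=\sigma(X_0^N,B^N_r:r\le t)$. We have $X_0\sim\nu$, and Fatou's
lemma gives \eqref{eq:moment}. Let $\cF_t:=\sigma(X_r,B_r:r\le t)$.

Fix $s\le t$, and let $s_N,t_N$ be the first grid points at or after $s,t$. Let $\psi$ be a bounded
continuous function of $(X,B)|_{[0,s]}$, and let $\psi^N$ be the same function of
$(X^N,B^N)|_{[0,s]}$. Then $\psi^N$ is $\cF^N_{s_N}$-measurable, and $\psi^N\to\psi$ boundedly.
Since $\delta B^N_{s_N,t_N}$ is independent of $\psi^N$, its limit $\delta B_{s,t}$ is independent
of $\psi$. Hence $B$ is an $(\cF_t)$-Brownian motion.

\emph{(c) Convergence of the remainder.} Let $J$ be the remainder \eqref{eq:J} of $(X,B)$. We claim
that $J^N_{s_N,t_N}\to J_{s,t}$ in probability. By continuity of the coefficients and of $\RZ$, all
terms other than the It\^o integral converge almost surely.

For that integral, put $H^N_r:=\sigma_\ur(X^N_\ur)$ and $H_r:=\sigma_r(X_r)$. Then
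$\sup_r|H^N_r-H_r|$ tends to $0$ almost surely. It is bounded in $L_p$ with $p>2$, so it tends to
$0$ in $L_2$. Let a superscript $\pi$ denote freezing at the left endpoints of a fixed partition
$\pi$ of $[0,T]$. The finite sums $\int_0^\cdot H^{N,\pi}\dd B^N$ converge uniformly to
$\int_0^\cdot H^\pi\dd B$, almost surely. Doob's inequality and the It\^o isometry give
\[
\limsup_N\ \E\sup_{r\le T}\Big|\int_0^r(H^N-H^{N,\pi})\dd B^N\Big|^2
\le4\,\E\int_0^T|H_r-H^\pi_r|^2\dd r,
\]
and the same bound holds for $\int_0^\cdot(H-H^\pi)\dd B$. The right-hand side tends to $0$ with the
mesh of $\pi$. So $M^N\to\int_0^\cdot H\dd B$ uniformly in probability, which proves the claim.

\emph{(d) The two bounds.} Suppose that $\rho_{s,t}<\varepsilon$. Then \eqref{eq:strong} applies to
$(s_N,t_N)$ for large $N$. Fatou's lemma gives
$\|J_{s,t}\|_p\lesssim\cN^*\rho_{s,t}^{1/2+\gamma}$, and boundedness in $L_p$ shows that the
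convergence in (c) holds in $L_1$. With $p'$ the conjugate exponent,
\[
\big|\E[\psi J_{s,t}]\big|
=\lim_N\Big|\E\Big[\psi^N\,\E\big[J^N_{s_N,t_N}\mid\cF^N_{s_N}\big]\Big]\Big|
\lesssim\cN^*\rho_{s,t}^{\frac23+\gamma}\,\|\psi\|_{p'} .
\]
The variables $\psi$ are dense in $L_{p'}(\cF_s)$, so
$\|\E_sJ_{s,t}\|_p\lesssim\cN^*\rho_{s,t}^{2/3+\gamma}$. Since $\frac23+\gamma>1$, this proves
\eqref{eq:moduli} at exponent $p$. At the remaining pairs, $J_{s,t}\in L_p$ by linear growth and
\eqref{eq:moment}.

Thus $X$ is an $L_m$-integrable solution for $m=p$, and hence for all $m\in[2,p]$. The last
assertion of the theorem is Proposition~\ref{prop:MP}\ref{mp1} with $q=p$. \qed

\section{From pathwise uniqueness to uniqueness in law}\label{sec:YW}

We return to a general closed state space $S$, and assume only the continuity of $b,\sigma,f,G$. Fix
$m\ge2$. \emph{Pathwise uniqueness} means that two $L_m$-integrable solutions on one basis, with the
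same Brownian motion and almost surely the same initial value, are indistinguishable. Let
$\Gamma_\nu$ be the set of laws on $\mathcal C$ under which the coordinate process is an
$L_m$-integrable solution with $X_0\sim\nu$. By Lemma~\ref{lem:law}, it contains the law of every
such solution on any basis. Let $\mathcal W$ be Wiener measure. On the space
$\R^n\times C([0,T];\R^d)$ of inputs $y=(x_0,B)$, put $\mu:=\nu\otimes\mathcal W$ and
$\cY_t:=\sigma(x_0,B_r:r\le t)$.

\begin{theorem}[Yamada--Watanabe]\label{thm:YW}
Suppose that pathwise uniqueness holds and that there is an $L_m$-integrable solution with initial
law $\nu$.
\begin{enumerate}[label=\normalfont(\alph*),leftmargin=2.4em]
\item $\Gamma_\nu$ has exactly one element.
\item Under that element, $X=\Psi(X_0,B)$ almost surely for a Borel map $\Psi$ with values in
$C([0,T];S)$. For each $t$, the map $y\mapsto\Psi(y)|_{[0,t]}$ is measurable for the
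$\mu$-completion of $\cY_t$.
\item The rough martingale problem with initial law $\nu$ has at most one solution at exponent $m$.
It has exactly one if $b,\sigma,f,G$ have linear growth and there is an $L_{3m}$-integrable solution
with initial law $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the classical gluing \cite{YW71}; see \cite{Kur14} for its abstract form. Let
$\Prob^1,\Prob^2\in\Gamma_\nu$. Under each, $Y:=(X_0,B)$ has law $\mu$. Let $Q^k(y,\cdot)$ be the
conditional law of $X$ given $Y=y$ under $\Prob^k$. If $A$ is a Borel set of paths determined by
the path on $[0,s]$, then
\begin{equation}\label{eq:causal}
Q^k(\cdot,A)\ \text{ agrees $\mu$-almost everywhere with a $\cY_s$-measurable function.}
\end{equation}
Indeed, $\sigma(Y)$ is generated by $\cY_s$ and the increments of $B$ after time $s$. These
increments are independent of $\cG_s$, which contains $\cY_s$ and the event $\{X\in A\}$.

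Let $(Y,X^1,X^2)$ have the law
$\Q:=\mu(\mathrm dy)\,Q^1(y,\mathrm dx^1)\,Q^2(y,\mathrm dx^2)$. Then $(X^k,B)$ has law $\Prob^k$,
and $X^1_0=X^2_0=x_0$ almost surely. Put $\cF^k_s:=\cY_s\vee\sigma(X^k_r:r\le s)$ and
$\cF_s:=\cF^1_s\vee\cF^2_s$. Let $\xi$ be an integrable function of $(Y,X^1)$, and let
$\xi':=\E[\xi\mid\cF^1_s]$. For bounded $\cF^1_s$-measurable $\zeta$ and $A$ as above, integrating
out $X^2$ and using \eqref{eq:causal} gives
\[
\E\big[(\xi-\xi')\,\zeta\,\one_A(X^2)\big]=\E\big[(\xi-\xi')\,\zeta\,Q^2(Y,A)\big]=0 .
\]
By the monotone class theorem, $\E[\xi\mid\cF_s]=\E[\xi\mid\cF^1_s]$.

Taking for $\xi$ the bounded functions of $\delta B_{s,t}$ shows that $B$ is an $(\cF_t)$-Brownian
motion. By Lemma~\ref{lem:law} we may also take for $\xi$ the remainder $J_{s,t}$ of $X^1$. So $X^1$
is an $L_m$-integrable solution for $(\cF_t)$, and by symmetry so is $X^2$. Pathwise uniqueness
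gives $X^1=X^2$ almost surely. Hence $\Prob^1=\Prob^2$, which is (a).

Moreover, for $\mu$-almost every $y$ the product $Q^1(y,\cdot)\otimes Q^2(y,\cdot)$ is carried by
the diagonal. So $Q^1(y,\cdot)$ is a point mass $\delta_{\Psi(y)}$, and $\Psi$ is Borel once it is
set to a constant on the exceptional set. Since $\one_A(\Psi(y))=Q^1(y,A)$ almost everywhere,
\eqref{eq:causal} gives the measurability claimed in (b). Part (c) follows from (a) and the two
parts of Proposition~\ref{prop:MP}.
\end{proof}

\begin{remark}
Under its hypotheses, Theorem~\ref{thm:weakex} provides the solution required in
Theorem~\ref{thm:YW} for every $m\in[2,p]$, and the one required in part (c) for every
$m\in[2,p/3]$.
\end{remark}

\end{document}
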